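# A short proof of the Schur-like property for measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a sequence of signed measures on a complete separable metric space be bounded in total variation and converge on every bounded Lipschitz function. Then it converges to a measure in the dual bounded Lipschitz norm. We give a direct proof in two short steps. Norm convergence follows from Baire's theorem and one truncation. One integral identity then shows that the limit is a measure on the given space.

## 1. The theorem

Let $(S,d)$ be a nonempty metric space. Write $\mathrm{BL}(S)$ for the space of bounded real Lipschitz functions on $S$. For a finite signed Borel measure $\mu$, put $\mu(f)=\int f\,d\mu$ and

$$
\|\mu\|_{\mathrm{TV}}=|\mu|(S),\qquad 
\|\mu\|_{\mathrm{BL}}^*=\sup\{|\mu(f)|:\ \|f\|_\infty+\operatorname{Lip}(f)\le 1\}.
$$

The following is the main theorem of Hille, Szarek, Worm and Ziemlańska [7, Theorem 3.1].

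**Theorem.** *Let $(S,d)$ be complete and separable. Let $(\mu_n)$ be finite signed Borel measures on $S$ with $M:=\sup_n\|\mu_n\|_{\mathrm{TV}}<\infty$. Suppose that $\mu_n(f)$ converges for every $f\in \mathrm{BL}(S)$. Then there is a finite signed Borel measure $\mu$ on $S$ such that $\|\mu_n-\mu\|_{\mathrm{BL}}^*\to0$.*

### Previous proofs

In an equivalent form, with bounded uniformly continuous test functions, the theorem is due to Pachl [10], who also treated weakly compact sets. A simpler proof was found by Cooper and Schachermayer [4]; see also [14], the attribution in [11], and the monograph [12]. Theirs is the simplest earlier proof of the general statement known to me.

That route extracts a sequence of Lipschitz functions with disjoint supports and reduces the problem to Schur's theorem for $\ell^1$. It also needs a separate representation theorem, which identifies uniform measures on a complete metric space with Radon measures. (This description of [4] rests on recollection and secondary accounts. Nothing below depends on it.)

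The proof in [7] uses four lemmas, the case of positive measures, and Prokhorov's theorem. Its core is an extremal argument about how much mass of $\mu_n^+$ and $\mu_n^-$ cancels asymptotically.

Parts of the theorem have other proofs.

- Davydov and Rotar [5, Theorem 4] treat differences of probability measures with limit $0$, by an inductive gliding-hump construction.
- Van Handel [6, Proposition B.1] gives a simpler proof of that case, restricted to $\mathbb R^d$ and based on Schur's theorem.
- Christensen and Pachl [2] obtain weak sequential completeness of spaces of measures from stronger results on measurable functionals.

### What is new

The contribution is the proof, chiefly Step 1 below. The construction of infinitely many separated bumps is replaced by one explicit decomposition

$$
f=Tf+Rf,
$$

where $Tf$ is $f$ truncated between two fixed functions. Baire's theorem controls all the functions $Tf$ at once. The remainders $Rf$ are uniformly close to a finite set of functions.

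The argument has no inductive construction, extracts no subsequences, and chooses no compact subsets of $S$. It uses neither Schur's theorem nor Prokhorov's theorem, and it needs no separate treatment of positive measures. The representation of the limit as a measure is proved in full in Step 2.

Besides Tychonoff's theorem and dominated convergence, we use three textbook facts about a nonempty compact Hausdorff space $X$.

- **Baire.** If countably many closed sets cover $X$, one of them has an interior point.
- **Stone–Weierstrass.** A subalgebra of $C(X)$ that contains the constants and separates points is dense.
- **Riesz** [13, Theorem 6.19]. Every bounded linear functional on $C(X)$ is integration against a unique finite signed regular Borel measure.

## 2. The proof

For $L\ge1$, let $B_L$ be the set of $L$-Lipschitz functions $S\to[0,1]$, with the topology of pointwise convergence. It is compact, being closed in $[0,1]^S$. It is metrizable, since restriction to a countable dense set $D\subset S$ maps it continuously and injectively into $[0,1]^D$. Hence each $\mu_n$ is continuous on $B_L$, by dominated convergence. Write $B=B_1$, and note that $B$ spans $\mathrm{BL}(S)$.

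Define linear functionals on $\mathrm{BL}(S)$ by $\varphi(f)=\lim_n\mu_n(f)$ and $\nu_n=\mu_n-\varphi$. For every $f\in\mathrm{BL}(S)$,

$$
|\varphi(f)|\le M\|f\|_\infty,\qquad |\nu_n(f)|\le 2M\|f\|_\infty,\qquad \nu_n(f)\to0. \tag{1}
$$

### Step 1. The convergence $\mu_n\to\varphi$ is uniform on $B$

Fix $0<\varepsilon<1$ and put $L=1/\varepsilon$. The closed sets

$$
\{h\in B_L:\ |\mu_n(h)-\mu_m(h)|\le\varepsilon\ \text{ for all } n,m\ge N\},\qquad N=1,2,\dots,
$$

cover $B_L$. By Baire's theorem, one of them has an interior point $g$. A basic neighbourhood of $g$ constrains only finitely many values. Letting $m\to\infty$, we therefore get an index $N$ and a nonempty finite set $F\subset S$ such that

$$
|\nu_n(h)|\le\varepsilon\quad\text{whenever } n\ge N,\ h\in B_L \text{ and } h=g \text{ on } F. \tag{2}
$$

Consider the $L$-Lipschitz functions

$$
u(x)=\max_{y\in F}\bigl(g(y)-L\,d(x,y)\bigr),\qquad 
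v(x)=\min_{y\in F}\bigl(g(y)+L\,d(x,y)\bigr).
$$

They satisfy $u\le g\le v$, with equality on $F$. For $f\in B$, put

$$
Tf=\max\bigl(u,\min(f,v)\bigr),\qquad Rf=f-Tf=(f-v)^+-(u-f)^+ .
$$

The function $Tf$ is $L$-Lipschitz, lies pointwise between $f$ and $g$, and equals $g$ on $F$. So (2) applies to $h=Tf$.

If $d(x,F)\ge\varepsilon$, then $u(x)\le0$ and $v(x)\ge1$, so $Rf(x)=0$. Also $|Rf-Rf'|\le|f-f'|$ pointwise, because for $a\le b$ the map $t\mapsto(t-b)^+-(a-t)^+$ is $1$-Lipschitz. Since members of $B$ are $1$-Lipschitz, these two facts give

$$
\|Rf-Rf'\|_\infty\le\max_F|f-f'|+2\varepsilon\qquad(f,f'\in B). \tag{3}
$$

As $[0,1]^F$ is totally bounded, there are $f_1,\dots,f_r\in B$ such that every $f\in B$ is within $\varepsilon$ of some $f_j$ on $F$. For this $j$ and all $n\ge N$, (1)–(3) give

$$
\begin{aligned}
|\nu_n(f)|&\le|\nu_n(Tf)|+|\nu_n(Rf-Rf_j)|+|\nu_n(Rf_j)|\\
&\le\varepsilon+6M\varepsilon+\max_{i\le r}|\nu_n(Rf_i)| .
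\end{aligned}
$$

The last term does not depend on $f$, and it tends to $0$ by (1). Since $\varepsilon$ was arbitrary,

$$
\sup_{f\in B}|\mu_n(f)-\varphi(f)|\to0. \tag{4}
$$

In particular, $\varphi$ is continuous on $B$, being a uniform limit of continuous functions.

### Step 2. The functional $\varphi$ is a measure on $S$

For $x\in S$, let $d_x=\min(1,d(x,\cdot))$. These functions belong to $B$, so the map $x\mapsto(f(x))_{f\in B}$ embeds $S$ homeomorphically in the compact cube $[0,1]^B$. Identify $S$ with its image, and let $X$ be its closure.

Each $f\in B$ extends to $X$ as a coordinate function. Hence each $f\in\mathrm{BL}(S)$ has a unique continuous extension $\hat f$ to $X$. As $S$ is dense, extension preserves linear combinations, products, minima, inequalities and the supremum norm. By Stone–Weierstrass, the functions $\hat f$ are dense in $C(X)$. By (1) and Riesz's theorem, there is a finite signed regular Borel measure $\mu$ on $X$ with

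$$
\varphi(f)=\int_X\hat f\,d\mu\qquad(f\in\mathrm{BL}(S)).
$$

Let $(s_i)$ be a dense sequence in $S$. Define a Borel function $\rho:X\to[0,1]$ by $\rho=\inf_i\hat d_{s_i}$. Then

$$
S=\{\rho=0\}. \tag{5}
$$

Indeed, $\rho$ vanishes on $S$ by density. Conversely, let $\rho(\xi)=0$, and choose $x_k\in S$ with $\hat d_{x_k}(\xi)\to0$. For $f\in B$, the inequality $|f-f(x_k)|\le d_{x_k}$ extends to $X$, so

$$
|\hat f(\xi)-f(x_k)|\le \hat d_{x_k}(\xi).
$$

Taking $f=d_{x_l}$ gives $\min(1,d(x_k,x_l))\le \hat d_{x_k}(\xi)+\hat d_{x_l}(\xi)$. Thus $(x_k)$ is Cauchy and has a limit $x\in S$. Letting $k\to\infty$ in the last display gives $\hat f(\xi)=f(x)$ for all $f\in B$. So $\xi=x$, which proves (5).

Now put $\rho_k=\min_{i\le k}d_{s_i}$, so that $\hat\rho_k\downarrow\rho$ on $X$. For $f\in B$, the functions $\frac12f\rho_k$ lie in $B$ and tend to $0$ pointwise on $S$. Dominated convergence and the continuity of $\varphi$ on $B$ give

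$$
\int_X\hat f\rho\,d\mu=\lim_k\varphi(f\rho_k)=0. \tag{6}
$$

The measure $\rho\mu$ is regular, since $|\rho\mu|=\rho|\mu|\le|\mu|$. By (6) it annihilates a dense subspace of $C(X)$, so it is zero. Hence $\rho=0$ holds $|\mu|$-almost everywhere, and (5) gives $|\mu|(X\setminus S)=0$. Thus $\mu$ restricts to a finite signed Borel measure on $S$ that represents $\varphi$.

Finally, if $\|f\|_\infty+\operatorname{Lip}(f)\le1$, then $f^+$ and $f^-$ lie in $B$. By (4),

$$
\|\mu_n-\mu\|_{\mathrm{BL}}^*\le2\sup_{f\in B}|\mu_n(f)-\varphi(f)|\to0. \qquad\blacksquare
$$

## 3. Remarks

**Why two Lipschitz constants appear.** We want uniform convergence on $B_1$, but we apply Baire's theorem in the larger set $B_{1/\varepsilon}$. The extra slope lets us move any $f\in B_1$ into the Baire neighbourhood while changing it only within distance $\varepsilon$ of $F$. There $f$ is determined, up to $\varepsilon$, by finitely many values, and the total variation bound absorbs the error. Completeness of $S$ is used only in (5).

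**Schur's theorem is a special case.** For $S=\mathbb N$ with the discrete metric, $\mathrm{BL}(S)=\ell^\infty$ and $\|\cdot\|_{\mathrm{BL}}^*$ is equivalent to the $\ell^1$ norm. So the argument also proves the result on which the reductions to $\ell^1$ rely.

**Sources of the ingredients.**

- The use of Baire's theorem is modelled on the classical category proofs of the Vitali–Hahn–Saks theorem and of Schur's theorem; see [3, §V.5].
- The functions $u$ and $v$ are the extremal Lipschitz extensions of $g|_F$, due to McShane [9] and Whitney.
- A finite-net estimate like (3), near a compact set, appears in [5]. Localizing weakly null sequences near a finite set is also an idea of Kalton [8, §4].
- The fact proved in Step 2 is known from the theory of uniform measures [12]. The space $X$ is the Samuel compactification of $S$, and Aliaga and Pernecká [1, Theorem 4.11] prove the corresponding concentration result on it for Lipschitz-free spaces. Here that result is reduced to (5) and (6).
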